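\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\tL}{\widetilde L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[An ergodic theorem for length averages]{An ergodic theorem for length averages\\ of codimension one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
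We prove an ergodic theorem for large balls in the leaves of codimension one foliations of closed 3-manifolds, with no assumption on curvature. Suppose that a smooth foliation has no transverse invariant measure. For a non-empty $\mathcal C^0$ open set of Riemannian metrics, averages over balls in the universal covers of the leaves converge at every point, with one possible exception: all leaves are planes or cylinders, and the lengths of the cylinders lie in a discrete subgroup of $\R$. In that case the averages are asymptotically periodic in the radius. The same holds for length averages on every leaf with finitely generated fundamental group. For the weak foliations of transitive Anosov flows the result holds for every Riemannian metric, so that length averages exist everywhere for a generic one.
\end{abstract}

\maketitle

\section{Introduction}

The statistics of a flow are read from averages over long pieces of orbits. A leaf of a foliation carries no time parameter, but a Riemannian metric provides a replacement for a long piece of orbit, namely a large ball in the leaf. Let $\F$ be a foliation of a compact Riemannian manifold $M$. Following Nakano and Yokoyama \cite{NY}, the \emph{length average} of a continuous function $\varphi$ at $x\in M$ is
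\begin{equation}\label{eq:la}
\lim_{r\to\infty}\frac1{|B_r^\F(x)|}\int_{B_r^\F(x)}\varphi(y)\,dy,
\end{equation}
where $B_r^\F(x)$ is the ball of radius $r$ in the leaf through $x$ and $|\cdot|$ is the leafwise volume.

For regular foliations of surfaces this limit always exists \cite{NY}. Asaoka, Nakano, Varandas and Yokoyama \cite{ANVY} showed that dimension three is different. They built a smooth codimension one foliation for which \eqref{eq:la} fails to exist on an open set. The relevant leaves grow exponentially, and the metric is tuned so that all branches of a ball arrive at the next pair of pants together. Their example leaves the positive side of the problem open:
\begin{itemize}
\item[$\diamond$] For which codimension one foliations with exponentially growing leaves, and for which metrics, do averages over balls converge?
\item[$\diamond$] When they diverge, is a coincidence of lengths responsible, and how do they oscillate?
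\end{itemize}

If the balls form a F{\o}lner family, then all limits of the averages come from transverse invariant measures \cite{Pl}. Without such a measure, a definite part of each ball lies near its boundary, and most known results concern smoother averages. Deroin and Kleptsyn \cite{DK} proved that Garnett's leafwise heat diffusion \cite{Ga} converges. For negatively curved leaves, time averages along leafwise geodesics were described by Bonatti, G\'omez-Mont and Mart\'inez \cite{BGM} and by Alvarez and Yang \cite{AY}. For the balls themselves, convergence was proved for projective suspensions by Bonatti and G\'omez-Mont \cite{BG} over hyperbolic surfaces, and by Alvarez \cite{Al} over negatively curved manifolds. Matsumoto \cite{Mat} showed that it can fail for general foliations by hyperbolic surfaces, and obtained a weaker statement after averaging over the radius. All these results on balls use negative curvature, as does their model, the theorem of Margulis \cite{Mar}.

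We answer both questions for foliations of closed 3-manifolds without transverse invariant measure, provided that holonomy contracts on average over balls. This condition holds on a non-empty $\mathcal C^0$ open set of metrics for every such foliation, and for all metrics when the foliation is Anosov. The foliation need not be a suspension, and its leaves may have conjugate points. On leaves with infinitely generated fundamental group, such as those used in \cite{ANVY}, our results concern balls in the universal cover and make no claim about \eqref{eq:la}.

\section{Main results}

\subsection{Existence of length averages}
Throughout, $M$ is a closed connected oriented 3-manifold and $\F$ is a transversely oriented codimension one foliation \emph{with no transverse invariant measure}. For a $\mathcal C^2$ foliation without compact leaves, this holds as soon as one leaf has non-trivial holonomy, by Sacksteder's theorem \cite{CC}. We assume that the leaves are $\mathcal C^\infty$ and vary continuously in the $\mathcal C^\infty$ topology, and that $T\F$ is $\mathcal C^{1+\theta}$ for some $\theta>0$. Riemannian metrics on $M$ are $\mathcal C^\infty$.

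Let $\tL_x$ be the universal cover of the leaf through $x$, with distance $d$ and closed balls $B(x,r)$. The \emph{lifted averages} of $\varphi$ at $x$ are
\[
\frac1{|B(x,r)|}\int_{B(x,r)}\varphi(y)\,dy .
\]
On a simply connected leaf they are the averages in \eqref{eq:la}. We say that a family of averages \emph{converges} if it does so for every continuous $\varphi$. It is \emph{asymptotically $\ell$-periodic} if, for every continuous $\varphi$, it differs from an $\ell$-periodic function of $r$ by $o(1)$. The \emph{length} of a cylindrical leaf is $\lim_n d(x,\gamma^nx)/n$, where $\gamma$ generates its deck group.

\begin{main}\label{A}
Let $\F$ be $\mathcal C^\infty$. There is a non-empty $\mathcal C^0$ open set $\mathcal U$ of Riemannian metrics on $M$, each of which satisfies one of the following.
\begin{enumerate}
\item The lifted averages converge at every point of $M$. Length averages exist at every point whose leaf has finitely generated fundamental group.
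\item The foliation is minimal, its Euler class vanishes, its leaves are planes and cylinders, and the lengths of the cylinders generate a group $\ell\Z$ with $\ell>0$. The lifted averages and the averages in \eqref{eq:la} are asymptotically $\ell$-periodic at every point.
\end{enumerate}
The metrics in $\mathcal U$ with negatively curved leaves form a non-empty $\mathcal C^2$ open set. If $M$ is not a torus bundle over the circle, then all of them satisfy (1).
\end{main}

\begin{corollary}\label{cor}
In case (1), suppose that $\F$ is minimal and has a simply connected leaf. Then there are a probability measure $\mu$ and a residual set on which the length average of every continuous $\varphi$ equals $\int\varphi\,d\mu$. If $\F$ is real analytic, this holds outside countably many leaves.
\end{corollary}

For Anosov foliations there is no restriction on the metric or on the leaf.

\begin{main}\label{B}
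Let $\F$ be the weak unstable foliation of a transitive $\mathcal C^\infty$ Anosov flow on $M$, and let $g$ be any Riemannian metric.
\begin{enumerate}
\item If the lengths of the cylindrical leaves generate a dense subgroup of $\R$, then there is a probability measure $\mu$ such that the length average of every continuous $\varphi$ at every point equals $\int\varphi\,d\mu$. This case holds for a $\mathcal C^\infty$ residual set of metrics.
\item If they generate $\ell\Z$, then the averages in \eqref{eq:la} are asymptotically $\ell$-periodic at every point.
\end{enumerate}
\end{main}

\begin{rmk}
Periodic oscillation does occur (compare \cite{Mat}). Take the mapping torus of a toral automorphism with eigenvalues $e^{\pm\ell}$, the metric $e^{2t}dp^2+e^{-2t}dq^2+dt^2$, and the leaves $q=\text{const}$. On a leafwise circle of radius $r$ about $x$ one has $e^{t-t(x)}=\cosh r-\sinh r\cos\vartheta$, where $\vartheta$ is the angular coordinate. For $\tau=2\pi/\ell$, the lifted average of $e^{i\tau t}$ is therefore
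\[
e^{i\tau(t(x)+r)}\,\frac{\Gamma(\frac12+i\tau)}{\sqrt\pi\,(1+i\tau)\,\Gamma(1+i\tau)}+o(1),
\]
which diverges at every point.
\end{rmk}

\subsection{Mechanism: contraction and resonance}
By \cite{DK}, $\F$ has finitely many minimal sets. Let $\Lambda$ be their union. For a minimal set $Z$ put
\[
h(Z)=\lim_{r\to\infty}\frac1r\log\sup_{x\in Z}|B(x,r)| .
\]
For $y\in\tL_x$, let $D(x,y)>0$ be the derivative of the holonomy from $x$ to $y$. A change of transverse metric alters $D$ by a bounded factor. We write $\dist$ for the distance in $M$.

\begin{definition}
A metric is \emph{contracting} if there are $\alpha,h_1,C>0$, with $h_1<h(Z)$ for every minimal set $Z$, such that
\begin{equation}\label{eq:gap}
\int_{B(x,r)}\big(D(x,y)^\alpha+\dist(y,\Lambda)^\alpha\big)\,dy\le Ce^{h_1r}\qquad(x\in M,\ r>0).
\end{equation}
\end{definition}

\begin{main}\label{C}
The set of contracting metrics is $\mathcal C^0$ open and non-empty. For the weak unstable foliation of a transitive Anosov flow, every metric is contracting.
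\end{main}

\begin{main}\label{D}
For a contracting metric, the minimal sets $Z$ fall into two classes with the following properties.
\begin{enumerate}
\item (Non-resonant case) There are a probability measure $\mu_Z$ and a continuous function $V>0$ on $Z$ such that, for every continuous $\varphi$,
\[
e^{-h(Z)r}\int_{B(x,r)}\varphi(y)\,dy\longrightarrow V(x)\int\varphi\,d\mu_Z\quad\text{uniformly on $Z$.}
\]
\item (Resonant case) The leaves of $Z$ are planes and cylinders, the lengths of the cylinders generate a group $\ell\Z$ with $\ell>0$, and $T\F|_Z$ has a continuous nowhere zero section. The lifted averages are asymptotically $\ell$-periodic on $Z$. If the leaves are negatively curved, then there are $\tau\ne0$ and a continuous map $\psi:Z\to S^1$ which on each $\tL_x$ equals $e^{i\tau b}$ for a Busemann function $b$.
\end{enumerate}
If all minimal sets are non-resonant, then at every point of $M$ the lifted averages converge to a convex combination of the measures $\mu_Z$. At points whose leaf has finitely generated fundamental group, the conclusions about lifted averages also hold for the averages in \eqref{eq:la}.
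\end{main}

We close this section with the idea of the proof. Nearby leaves approach each other exponentially along most geodesics, so integrals over balls vary equicontinuously with the centre. This adapts the comparison of Brownian motions on nearby leaves in \cite{DK}. To obtain purely exponential growth, we combine it with counting arguments in the style of Coornaert \cite{Co} and a splitting into good and bad paths in the spirit of \cite{CT}.

An arbitrary metric offers no hyperbolic geodesic flow. Instead we use the fact, familiar from \cite{CP}, that a distance function is determined near one point by its values near a point further along the geodesic. It expresses the integral at radius $r+t$ as an average of integrals at radius $r$, taken from one compact family. Hence the integral is asymptotically almost periodic in the radius. Its Fourier coefficients are complex versions of Patterson's conformal measures \cite{Pa}. We determine them by a density argument and Morse's crossing argument for minimizing geodesics on surfaces \cite{Mo}.

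\subsection*{Organization of the paper}
Theorem \ref{C} is proved in Section \ref{s:3}, and Theorem \ref{D} in Sections \ref{s:4} and \ref{s:5}. Section \ref{s:6} deduces the remaining statements.

\section{Proof of Theorem \ref{C}}\label{s:3}

\subsection{Preliminaries}
The letters $C,c$ denote positive constants that may change from line to line. Geodesics are minimizing geodesics of the given metric, $d_y=d(\cdot,y)$, and $(p|q)_z=\frac12(d(p,z)+d(z,q)-d(p,q))$. We use three known facts.

(F1) By Candel \cite{Ca}, the leafwise metric is conformal to a metric of curvature $-1$. The conformal factor and its leafwise derivatives are continuous on $M$. We call this metric \emph{hyperbolic}. Thus the planes $\tL_x$ are uniformly Gromov hyperbolic, each has a circle at infinity $\partial\tL_x$, and geodesics stay uniformly close to hyperbolic segments. The injectivity radius of the leaves is bounded below, so deck groups contain no parabolic elements.

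(F2) There is no compact leaf. By Novikov's theorem \cite{CC,So}, leaves are $\pi_1$-injective, and a transversal in the universal cover $\widetilde M$ meets each leaf at most once. We regard $\tL_x$ as a leaf in $\widetilde M$.

(F3) Let $X_t$ be the leafwise Brownian motion and $P_t$ its semigroup. By \cite[Theorem 1.1, Theorem B and its corollary]{DK}, each minimal set carries a unique harmonic measure $\omega_j$, whose Lyapunov exponent is negative, and contains a leafwise loop with hyperbolic holonomy. For continuous $\varphi$, the functions $P_t\varphi$ converge uniformly to $\sum_jp_j\int\varphi\,d\omega_j$, where $p_j\ge0$ and $\sum_jp_j=1$.

The leaves have bounded geometry. Hence $|B(x,1)|\ge c$ and, by the Bishop--Gromov inequality,
\begin{equation}\label{eq:BG}
|B(x,r+\eps)|\le(1+C\eps)|B(x,r)|\qquad(r\ge1,\ 0\le\eps\le1).
\end{equation}
The same holds for $B^\F_r(x)$. Cutting a geodesic at distance $r$ from $x$ gives
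\begin{equation}\label{eq:cover}
|B(x,r+s)|\le C\int_{B(x,r+1)}|B(z,s+1)|\,dz .
\end{equation}
So the limit $h(Z)$ exists by submultiplicativity, and $\sup_{x\in Z}|B(x,r)|\ge ce^{h(Z)r}$ for $r\ge1$. By (F1), $h(Z)>0$.

Fix a smooth flow transverse to $\F$, and measure $D$ in its time parameter. Let $x,x'$ be close, and choose close lifts. If the orbit of $y\in\tL_x$ meets $\tL_{x'}$, let $\Phi(y)$ be the intersection point and $\sigma(y)$ the time needed to reach it. By (F2), this \emph{projection} $\Phi$ is well defined and injective, and its inverse is the projection from $\tL_{x'}$ to $\tL_x$. Along a unit speed path in $\tL_x$, the function $\sigma$ solves a differential equation that is $\mathcal C^{1+\theta}$ in $\sigma$ and whose linearization at $0$ is the linear holonomy. Therefore, while $\sigma$ is small and non-zero,
\begin{equation}\label{eq:ode}
\Big|\frac d{dt}\log\frac{|\sigma|}{D(x,\cdot)}\Big|\le C|\sigma|^\theta,\qquad \Phi^*g=(1+O(|\sigma|))\,g .
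\end{equation}
Also $D(x,z)=D(x,y)D(y,z)$ and $|\log D(x,y)|\le Cd(x,y)$.

\subsection{Existence of contracting metrics}
We will use that the maximal displacement of $X_t$ during a unit time interval has exponential moments of all orders, uniformly in the starting point.

\begin{lemma}\label{l:BM}
There is $\alpha>0$ with $\E_x[D(x,X_t)^\alpha+\dist(X_t,\Lambda)^\alpha]\le Ce^{-ct}$ for all $x,t$.
\end{lemma}

\begin{proof}
For the first term we may use a transverse metric built from foliation charts by a partition of unity. Then $\log D(x,\cdot)$ is a primitive of a leafwise one-form $\beta$ with continuous leafwise derivatives. We have $\E_x\log D(x,X_T)=\int_0^TP_t(\Div\beta)(x)\,dt$, and the exponent of $\omega_j$ is $\int\Div\beta\,d\omega_j$. By (F3), for some $T$ this expectation is at most $-1$ for all $x$. Taylor's formula gives $\E_xD(x,X_T)^\alpha\le1-\alpha/2$ for small $\alpha$. The Markov property then bounds the first term.

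Suppose $\Lambda\ne M$ and put $v=\dist(\cdot,\Lambda)^\alpha$. Project $\tL_x$ to a nearest leaf of $\Lambda$. By \eqref{eq:ode}, $v(y)\le Ce^{Cd(x,y)}v(x)$ for all $y\in\tL_x$. Moreover $v(y)\le CD(x,y)^\alpha v(x)$ on $B(x,R)$ once $x$ is close enough to $\Lambda$, with $C$ independent of $R$. Taking first $T$ and then $R$ large, we get $P_Tv\le v/2$ near $\Lambda$. The numbers $q_n=\sup_{M\setminus\Lambda}P_{nT}v/v$ are finite and submultiplicative, and
\[
q_{n+1}\le\max\{q_n/2,\ C\|P_{(n+1)T}v\|_\infty\}.
\]
The last norm tends to $0$ by (F3). Hence $q_n\to0$, and submultiplicativity makes the decay exponential.
\end{proof}

Put $f=D(x,\cdot)^\alpha+\dist(\cdot,\Lambda)^\alpha$ on $\tL_x$, so that $f(y)\le Ce^{Cd(y,z)}f(z)$. Let $S$ be the exit time of $X_t$ from the hyperbolic disc of radius $r$ about $x$. By conformal invariance, $X_S$ is uniformly distributed on the boundary circle. Lemma \ref{l:BM} and the Markov property give
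\[
\E_x[f(X_S);\,n\le S<n+1]\le C\,\E_xf(X_n)\le Ce^{-cn}.
\]
Furthermore $f(X_S)\le Ce^{Cr}$, while for every $A$ there is $\eps>0$ such that the event $S<\eps r+1$ has probability $O(e^{-Ar})$. So the mean of $f$ on the circle is at most $Ce^{-cr}$. Thus the hyperbolic metric satisfies \eqref{eq:gap} with some $h_1<1$, and its growth rates are all equal to $1$.

A $\lambda$-bi-Lipschitz change of the leafwise metric changes $h_1$ and each $h(Z)$ by at most a factor $\lambda$. So the set of contracting metrics is $\mathcal C^0$ open, and it contains every metric that is uniformly close to the hyperbolic one along the leaves.

\subsection{Anosov foliations}
Let $\F$ be the weak unstable foliation of a transitive Anosov flow $\phi^t$. It has the regularity we assume \cite{Ha}, and it is minimal. Its leaves grow exponentially, so it has no transverse invariant measure \cite{Pl}. Fix any metric and put $h=h(M)$.

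Since $D(x,\phi^tx)\le Ce^{-ct}$ for $t\ge0$, the orbits are uniform quasi-geodesics in $\tL_x$. They all have the same backward endpoint. Given $y\in B(x,r)$, consider the triangle formed by $x$, $y$ and this endpoint. There is an integer $k\ge0$ such that $x_k=\phi^{-k}x$ lies within bounded distance of both $[x,y]$ and the backward orbit of $y$. Therefore
\[
D(x,y)\le Ce^{Ck-c\,d(x_k,y)},\qquad d(x_k,y)\le r-ck+C .
\]
Take $\alpha$ small and $h_1=h-\alpha c/2$. Since $|B(z,s)|\le C_\alpha e^{(h+\alpha c/2)s}$ for all $z,s$,
\[
\int_{B(x,r)}D(x,y)^\alpha\,dy\le C_\alpha\sum_{k\ge0}e^{\alpha Ck}e^{h_1(r-ck)}\le C'_\alpha e^{h_1r}.
\]
This completes the proof of Theorem \ref{C}.

\section{Proof of Theorem \ref{D}: almost periodicity}\label{s:4}

Fix a contracting metric, and $\kappa>0$ with $h_1+\alpha\kappa<h(Z)$ for all $Z$. Let $Y$ be a non-empty compact saturated set, and put
\[
h=\max_{Z\subset Y}h(Z),\qquad N(r)=\sup_{x\in Y}|B(x,r)|,\qquad W(r)=\sup_{0\le s\le r}e^{-hs}N(s).
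\]
All base points in this section belong to $Y$.

\subsection{Comparison of nearby leaves}
For $K\ge1$, let $G_K(x)$ be the set of $y\in\tL_x$ such that $D(x,z)\le Ke^{-\kappa d(x,z)}$ for every $z$ on the hyperbolic segment from $x$ to $y$.

\begin{lemma}\label{l:bad}
For $r\ge1$ we have $|B(x,r)\setminus G_K(x)|\le CK^{-\alpha}W(r)e^{hr}$.
\end{lemma}

\begin{proof}
Let $y\in B(x,r)\setminus G_K(x)$, let $z_0$ violate the inequality, and put $j=\lfloor d(x,z_0)\rfloor\le r+C$. Every $z\in B(z_0,1)$ lies in $B(x,j+2)$ and satisfies $D(x,z)\ge cKe^{-\kappa j}$ and $d(z,y)\le r-j+C$. So the volume in question is at most
\[
CK^{-\alpha}\sum_{j\le r+C}e^{\alpha\kappa j}\int_{B(x,j+2)}D(x,z)^\alpha\,|B(z,r-j+C)|\,dz .
\]
By \eqref{eq:gap} and \eqref{eq:BG}, the $j$-th term of the sum is at most $Ce^{(\alpha\kappa+h_1-h)j}W(r)e^{hr}$.
\end{proof}

\begin{lemma}\label{l:shadow}
Given $R,\eps>0$, there is $\delta>0$ with the following property. If $K\ge1$ and $\dist(x,x')\le\delta/K$, then $\Phi$ is defined on $B(x,R)\cup G_K(x)$. There it moves points by at most $\eps$ and has Jacobian in $[e^{-\eps},e^\eps]$, and
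\[
|d(\Phi p,\Phi y)-d(p,y)|\le\eps\qquad(p\in B(x,R),\ y\in G_K(x)).
\]
\end{lemma}

\begin{proof}
Follow the hyperbolic segment from $x$ to $y$. As long as the integral of $|\sigma|^\theta$ is at most $1$, \eqref{eq:ode} gives $|\sigma(z)|\le CD(x,z)|\sigma(x)|\le C\delta e^{-\kappa d(x,z)}$. For small $\delta$ this bound keeps the integral below $1$, so it holds on the whole segment. Fix $A$ large in terms of $R$, and let $U$ be the $A$-neighbourhood of the segment. By \eqref{eq:ode} again, for small $\delta$,
\begin{equation}\label{eq:sigma}
|\sigma(z)|\le C_A\,\delta e^{-\kappa d(x,z)}\qquad(z\in U).
\end{equation}
This proves the first assertions.

A geodesic $\zeta$ from $p$ to $y$ lies in $U$, so $\Phi\circ\zeta$ has length at most $d(p,y)+O(\delta)$. On balls of radius $A/10$ centred on $\zeta$, the map $\Phi$ is $2$-bi-Lipschitz for the leafwise distances. Thus $\Phi\circ\zeta$ is a local quasi-geodesic. By the local-to-global principle \cite[Chapter 3]{CDP}, a geodesic $\zeta'$ from $\Phi p$ to $\Phi y$ stays within a distance of it that does not depend on $A$. So $\zeta'$ lies in $\Phi(U)$, and $d(x,\Phi^{-1}\zeta'(t))\ge t/2-C_R$. By \eqref{eq:sigma}, $\Phi^{-1}\circ\zeta'$ has length at most $d(\Phi p,\Phi y)+O(\delta)$.
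\end{proof}

\subsection{Volume growth}
For $o\in\tL_z$ put
\[
\Omega_R(z,o,r)=\{y\in\tL_z:\ |d(z,y)-r|\le R,\ (o|y)_z\le R\}.
\]
By hyperbolicity, there is $C_0$ such that for $r\ge k\ge1$,
\begin{equation}\label{eq:two}
B(z,r+1)\setminus\Omega_{k+C_0}(z,o,r)\ \text{ is covered by two balls of radius $r-k$.}
\end{equation}
One is centred at $z$, and the other on $[z,o]$ at distance about $k$ from $z$.

\begin{prop}\label{p:growth}
We have $N(r)\le Ce^{hr}$. Each minimal set $Z\subset Y$ with $h(Z)=h$ has a neighbourhood in $Y$ on which $|B(z,r)|\ge ce^{hr}$ for all $r\ge1$.
\end{prop}

\begin{proof}
Suppose first that $Y$ is minimal, and put $a_R(r)=\inf_{z,o}|\Omega_R(z,o,r)|$. We claim that
\begin{equation}\label{eq:aR}
a_R(r)\le C_Re^{hr}.
\end{equation}
We may assume that $r$ is large compared with $R$. Fix $z_{-1}=z_0$ and consider chains $z_1,\dots,z_n$ with $z_{i+1}\in\Omega_R(z_i,z_{i-1},r)$. They form a set of measure at least $a_R(r)^n$. Hyperbolicity and downward induction on $i$ give $(z_i|z_n)_{z_{i+1}}\le R+C$. So, once $z_i$ and $z_n$ are known, $z_{i+1}$ is confined to a ball whose radius depends only on $R$. Hence $a_R(r)^n\le C_R^nN(n(r+R))$. Letting $n\to\infty$ proves \eqref{eq:aR}.

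Next fix $k,K\ge1$, and take $\delta$ from Lemma \ref{l:shadow} with $\eps=1/2$. By minimality there is $R_1$ such that every leafwise ball of radius $R_1$ is $\delta/K$-dense in $Y$. Let $x,z\in Y$ and $o\in\tL_z$. We can project $G_K(x)\cap B(x,r)$ into $B(x',r+1)$ for some $x'\in B(z,R_1+1)$, losing at most half of the area. Apply \eqref{eq:two} at $x'$. What remains lies in $\Omega_R(z,o,r)$, where $R=k+C_0+R_1+1$. With Lemma \ref{l:bad}, this gives
\begin{equation}\label{eq:key}
e^{-hr}N(r)\le2e^{-hr}a_R(r)+C\big(e^{-hk}+K^{-\alpha}\big)W(r)\qquad(r\ge k),
\end{equation}
where $C$ is independent of $k$ and $K$. Choose $k,K$ so that the coefficient of $W(r)$ is at most $1/2$. Then \eqref{eq:aR} shows that $W$ is bounded. Now recall that $N(r)\ge ce^{hr}$, and increase $k,K$ until the last term of \eqref{eq:key} is at most $c/2$. We obtain $a_R(r)\ge ce^{hr}/4$ for $r\ge k$, which gives the lower bound.

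Let $Y$ be general. Minimal sets not contained in $Y$ are disjoint from it. If $z\in Y$ is close to $\Lambda$, project to a nearest leaf of $\Lambda$, using $K=\delta/\dist(z,\Lambda)$. Lemmas \ref{l:bad} and \ref{l:shadow} and the minimal case give
\[
e^{-hr}|B(z,r)|\le C+C\dist(z,\Lambda)^\alpha W(r)\qquad(r\ge1).
\]
After increasing $C$, this holds for all $z\in Y$. Insert it in \eqref{eq:cover} and use \eqref{eq:gap}. For $r\ge t\ge1$ we get $e^{-hr}N(r)\le C_t+Ce^{(h_1-h)t}W(r)$. Taking $t$ large shows that $W$ is bounded. Finally, the lower bound near $Z$ follows by projecting $G_K(x)\cap B(x,r)$ from points $x\in Z$, with $K$ large and fixed.
\end{proof}

\subsection{Test functions}
Let $\T_R(x)$ be the set of real functions $F$ on $\mathcal C^0(B(x,R))$ with the following properties: $|F|\le R$; $F$ is $R$-Lipschitz for the supremum norm; and $F(u)=0$ whenever $|u|\ge R$ on all of $B(x,R)$. We call these \emph{test functions}, and apply them to functions on $\tL_x$ by restriction. For a continuous real function $\varphi$ on $M$ put
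\[
I_\varphi(F,r)=e^{-hr}\int_{\tL_x}F(d_y-r)\,\varphi(y)\,dy\qquad(r\ge0).
\]
By Proposition \ref{p:growth}, this is a bounded Lipschitz function of $r$.

Take $F(u)=\rho(u(x))$, where $\rho$ is a Lipschitz cut-off equal to $1$ on $[-R,0]$ and to $0$ outside $[-R-1,\eps]$. By \eqref{eq:BG},
\begin{equation}\label{eq:ball}
\Big|I_\varphi(F,r)-e^{-hr}\int_{B(x,r)}\varphi\,dy\Big|\le C\|\varphi\|_\infty(\eps+e^{-hR})\qquad(r\ge1).
\end{equation}
So it is enough to study the functions $I_\varphi(F,\cdot)$.

If $x'$ is close to $x$, then $F^\Phi(u)=F(u\circ\Phi)$ defines an element of $\T_{R+1}(x')$.

\begin{lemma}\label{l:equi}
Fix $\varphi$ and $R$. As $\dist(x,x')\to0$, we have $I_\varphi(F,r)-I_\varphi(F^\Phi,r)\to0$ uniformly in $x$, $F\in\T_R(x)$ and $r$. The family of all functions $I_\varphi(F,\cdot)$, with $x\in Y$ and $F\in\T_R(x)$, is totally bounded for the supremum norm.
\end{lemma}

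\begin{proof}
We may assume $F,\varphi\ge0$. The complement of $G_K(x)$ contributes $O(K^{-\alpha})$, by Lemma \ref{l:bad}. On $G_K(x)$, change variables by $\Phi$ and use Lemma \ref{l:shadow}. This gives
\[
I_\varphi(F,r)\le I_\varphi(F^\Phi,r)+O(K^{-\alpha})+o(1).
\]
The same argument for $\Phi^{-1}$ gives the reverse inequality.

The first assertion reduces the second to finitely many base points. At one base point, only the values of $F$ on a fixed compact set of $1$-Lipschitz functions matter, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Decomposition of a ball}
The next lemma says that one can decide near $z$ whether a geodesic passes close to $z$.

\begin{lemma}\label{l:gate}
For every $A$ there is $A'$ such that, for all $z$ and for $b=d_p$, $u=d_y$, the number
\[
\min\{A,\ b(z)+u(z)-\inf(b+u)\}
\]
does not change if the infimum is taken only over a ball about $z$ of radius at least $A'$.
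\end{lemma}

\begin{proof}
If a geodesic from $p$ to $y$ meets $B(z,A')$, the infima agree. Otherwise $(p|y)_z\ge A'-C$. The point $q\in[z,p]$ at distance $A'-C$ from $z$ is then within bounded distance of $[z,y]$. So $(b+u)(q)\le(b+u)(z)-2A'+C'$, and for large $A'$ both numbers equal $A$.
\end{proof}

\begin{lemma}\label{l:dec}
For every $R$ there are $R',t_0$ with the following property. For $F\in\T_R(x)$ and $t\ge t_0$ there are $F_z\in\T_{R'}(z)$, non-negative if $F$ is, such that
\[
I_\varphi(F,r+t)=e^{-ht}\int_{B(x,t+3)}I_\varphi(F_z,r)\,dz\qquad(r\ge2R).
\]
\end{lemma}

\begin{proof}
Let $\Theta(s)=\max\{3-|s|,0\}$ and let $A$ be a large constant. For a continuous function $u$ put
\[
w_z(u)=\Theta\big(d(x,z)-t\big)\ \Theta\Big(d(x,z)+u(z)-\min_{B(z,A)}(d_x+u)\Big).
\]
If $u=d_y-r$, then by Lemma \ref{l:gate} the second factor equals $\Theta(2(x|y)_z)$. So the points $z$ with $w_z(u)>0$ lie within distance $A$ of each other. If also $d(x,y)\ge t$, then $w_z(u)\ge2$ on the unit ball about the point of $[x,y]$ at distance $t$ from $x$. Therefore, for a small $c>0$, the functions
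\[
\chi_z(u)=\frac{w_z(u)}{\max\{c,\ \int_{B(z,A)}w_{z'}(u)\,dz'\}}
\]
satisfy $\int\chi_z(d_y-r)\,dz=1$ whenever $d(x,y)\ge t$.

For $p\in B(x,R)$ put
\[
T_zu(p)=\min_{q\in B(z,A)}\big(d(p,q)+u(q)\big)-t .
\]
The map $T_z$ is $1$-Lipschitz for the supremum norms. Suppose $w_z(d_y-r)>0$ and $t\ge t_0=R+C$. Then $(p|y)_z$ is bounded, so a geodesic from $p$ to $y$ meets $B(z,A)$. Hence $T_z(d_y-r)=d_y-r-t$ on $B(x,R)$.

Set $F_z(u)=\chi_z(u)F(T_zu)$. This function depends only on $u|_{B(z,2A)}$ and vanishes unless $|u(z)|\le2R+6$. It is bounded and Lipschitz, with constants independent of $x,z,t$. If $r\ge2R$ and $F(d_y-r-t)\ne0$, then $d(x,y)\ge t$. So $F(d_y-r-t)=\int F_z(d_y-r)\,dz$ for all $y$, and we integrate against $\varphi(y)\,dy$.
\end{proof}

\begin{prop}\label{p:ap}
Each $I_\varphi(F,\cdot)$ is the sum of a Bohr almost periodic function and a function tending to $0$. For fixed $\varphi$ and $R$, the latter tends to $0$ uniformly in $x\in Y$ and $F\in\T_R(x)$.
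\end{prop}

\begin{proof}
We have $e^{-ht}|B(x,t+3)|\le C$. By Lemmas \ref{l:dec} and \ref{l:equi}, the translates $I_\varphi(F,\cdot+t)$ with $t\ge t_0$, restricted to $[2R,\infty)$, lie in the closed convex hull of a totally bounded set. This hull is compact for the supremum norm. By Fr\'echet's theorem \cite[Section 4.7]{ABHN}, a bounded continuous function on a half-line with precompact translates has the stated form. The second summand depends linearly and boundedly on the function, so total boundedness gives the uniformity.
\end{proof}

\section{Proof of Theorem \ref{D}: the frequencies}\label{s:5}

\subsection{Horofunctions}
A \emph{horofunction} on $\tL_x$ is a locally uniform limit of functions $d_y-r$ with $y\to\infty$. A \emph{limit horofunction} is, more generally, a locally uniform limit of functions $(d_{o_n}-r_n)\circ\Phi_n$. Here $x_n\to x$ in $M$, the $\Phi_n$ are the projections from $\tL_x$ to $\tL_{x_n}$, and $d(o_n,x_n)\to\infty$. This class is closed under further limits of the same kind.

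The maps $\Phi_n$ are asymptotically isometric on bounded sets. So the following standard properties of distance functions in hyperbolic spaces pass to the limit. From every point issues a \emph{$b$-ray}, along which the limit horofunction $b$ decreases with unit speed. All $b$-rays have the same endpoint $\eta\in\partial\tL_x$, the \emph{centre} of $b$, and
\[
b(z)=b(x)+d(x,z)-2(z|\eta)_x+O(1).
\]
Lemma \ref{l:gate} remains true when $u$ is a horofunction and $b$ is a distance function or a limit horofunction. In particular, if $b$ and $u$ have different centres, then
\[
\langle b,u\rangle:=\min(b+u)
\]
exists and is continuous in $u$. We also note:
\begin{equation}\label{eq:grad}
\text{if $b$ and $b'$ have a common ray from every point, then $b-b'$ is constant.}
\end{equation}
Indeed, both functions are $1$-Lipschitz, so their gradients agree wherever both exist.

\begin{lemma}\label{l:plane}
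(1) For all but countably many $\xi\in\partial\tL_x$, the horofunction with centre $\xi$ is unique up to an additive constant.

(2) Let $b,b'$ be limit horofunctions with centres $\eta\ne\eta'$. Among horofunctions $u$ centred outside $\{\eta,\eta'\}$, the function $H(u)=\langle b,u\rangle-\langle b',u\rangle$ takes any given value for at most two centres.
\end{lemma}

\begin{proof}
(1) Distinct rays from a point $p$ meet only at $p$. Two of them with the same endpoint $\xi$ bound an open region, and the regions for different $\xi$ are disjoint. So, for $\xi$ outside a countable set, there is only one ray to $\xi$ from each point of a countable dense set. Two horofunctions centred at $\xi$ then have a common ray from these points, hence from all points. Apply \eqref{eq:grad}.

(2) At a minimum point of $b+u$, any $b$-ray and any $u$-ray together form a geodesic line, on which $b+u$ is minimal. Let $u_1,u_2$ have centres $\xi_1,\xi_2$, with $\eta,\xi_1,\xi_2,\eta'$ distinct and in this order around the circle. A line for $(b,u_2)$ and a line for $(b',u_1)$ have linked endpoints, so they meet at a point $q$. Then
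\[
\langle b,u_2\rangle+\langle b',u_1\rangle=(b+u_1)(q)+(b'+u_2)(q)\ge\langle b,u_1\rangle+\langle b',u_2\rangle .
\]
In case of equality, $q$ is a minimum point of $b+u_1$. The half of the first line from $\eta$ to $q$ then extends to a geodesic ending at $\xi_1$. Riemannian geodesics do not branch, so this contradicts $\xi_1\ne\xi_2$. Thus $H$ is strictly monotone along each of the two arcs between $\eta$ and $\eta'$.
\end{proof}

\subsection{Fourier coefficients}\label{ss:fourier}
In this subsection and the next, $Y=Z$ is minimal. By Proposition \ref{p:ap}, the means
\[
m^\varphi_\tau(F)=\lim_{T\to\infty}\frac1T\int_0^TI_\varphi(F,r)e^{-i\tau r}\,dr\qquad(\tau\in\R)
\]
exist. Write $m=m^1_0$. The $1$-Lipschitz functions on $\tL_x$ form a locally compact space, on which test functions approximate all continuous functions with compact support. So $m$ and $m_\tau^\varphi$ are Radon measures on this space. They are carried by the horofunctions, do not depend on the base point in the leaf, and are invariant under deck transformations. Proposition \ref{p:growth} gives $m\ne0$ and $m\{|u(z)|\le R\}\le C_R$ for all $z$. Also $m^\varphi_\tau=f\,m$ with $|f|\le\|\varphi\|_\infty$.

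Since $I_\varphi(F(\cdot-s),r)=e^{hs}I_\varphi(F,r+s)$, both measures split as products. Fix $o\in\tL_x$ and use the coordinates $u-u(o)$ and $s=u(o)$. Then $m=\nu_o\otimes e^{hs}ds$ for a finite measure $\nu_o$, and $f=f_o\,e^{i\tau s}$ with $f_o$ independent of $s$.

We also write $\nu_o$ for its image on $\partial\tL_x$. Let $J(z,R)$ be the arc of points $\xi$ such that the hyperbolic ray from $o$ to $\xi$ passes within hyperbolic distance $R$ of $z$. Horofunctions centred in this arc satisfy $u(o)-u(z)=d(o,z)+O_R(1)$. The bound on $m$ at $z$ therefore gives
\begin{equation}\label{eq:shadow}
\nu_o(J(z,R))\le C_Re^{-hd(o,z)} .
\end{equation}
In particular, the centres have no atoms. By Lemma \ref{l:plane}(1), we may regard $f_o$ as a function on $\partial\tL_x$.

\begin{prop}\label{p:zoom}
Suppose that $m^\varphi_\tau\ne0$ on some leaf of $Z$. Then there is $\lambda_0\in\mathbb C\setminus\{0\}$ with the following property. For every $x\in Z$ there are a limit horofunction $b$ on $\tL_x$ with $b(x)=0$, and $\lambda\in\mathbb C$ with $|\lambda|=|\lambda_0|$, such that
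\begin{equation}\label{eq:form}
f(u)=\lambda e^{i\tau\langle b,u\rangle}\quad\text{for $m$-almost every $u$.}
\end{equation}
The set of such triples $(x,b,\lambda)$ is closed. If $\tau=0$, then $\lambda=\lambda_0$.
\end{prop}

\begin{proof}
On the given leaf choose $o$, and a Lebesgue point $\xi_0$ of $f_o$ for $\nu_o$ with $\lambda_0=f_o(\xi_0)\ne0$. Put
\[
E(z,R)=\{u:\ |u(z)|\le R,\ \ d(o,z)+u(z)-u(o)\le R\}.
\]
Horofunctions in $E(z,R)$ have $u(o)\le d(o,z)+R$, and their centres lie in $J(z,R')$ for some $R'$ depending on $R$. By \eqref{eq:shadow} and the choice of $\xi_0$, for each $R$,
\begin{equation}\label{eq:leb}
\int_{E(z,R)}|f(u)-\lambda_0e^{i\tau u(o)}|\,dm(u)\longrightarrow0
\end{equation}
as $z\to\xi_0$ along the hyperbolic ray from $o$.

Let $x\in Z$. By minimality there is $R_n$ such that every leafwise ball of radius $R_n$ in $Z$ contains a point within $1/n$ of $x$. Choose such a point $x_n\in B(z_n,R_n)$, with $z_n$ on the ray. Since $E(x_n,n)\subset E(z_n,2R_n+n)$, we can take $z_n$ so far out that $d(o,x_n)\to\infty$ and the integral in \eqref{eq:leb} over $E(x_n,n)$ tends to $0$. Pass to a subsequence such that
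\[
(d_o-d(o,x_n))\circ\Phi_n\to b,\qquad \lambda_0e^{i\tau d(o,x_n)}\to\lambda .
\]

Fix $A$, and take $A'$ from Lemma \ref{l:gate}. Let $F$ be a test function at $x$ that vanishes unless $u(x)-\min_{B(x,A')}(b+u)\le A-1$. Put
\[
\widehat F(u)=F(u)\exp\Big(i\tau\min_{B(x,A')}(b+u)\Big).
\]
Its real and imaginary parts are test functions. For large $n$, Lemma \ref{l:gate} shows that every horofunction $u$ with $F^{\Phi_n}(u)\ne0$ belongs to $E(x_n,n)$ and satisfies
\[
u(o)=\min_{B(x_n,A')}(d_o+u)=d(o,x_n)+\min_{B(x,A')}(b+u\circ\Phi_n)+o(1),
\]
with a uniform error. Hence $m^\varphi_\tau(F^{\Phi_n})=\lambda\,m(\widehat F^{\Phi_n})+o(1)$. By Lemma \ref{l:equi}, $m^\varphi_\tau(F)=\lambda\,m(\widehat F)$.

On the support of $F$ the minimum defining $\widehat F$ is $\langle b,u\rangle$, again by Lemma \ref{l:gate}. Since $A$ is arbitrary and almost every $u$ has a centre different from that of $b$, we obtain \eqref{eq:form}. The same passage to the limit, starting from triples that satisfy \eqref{eq:form}, proves closedness.
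\end{proof}

For $\tau=0$, the proposition gives $m_0^\varphi=\mu_Z(\varphi)\,m$ on all leaves of $Z$, for a single number $\mu_Z(\varphi)$. This functional is linear, positive and normalized, so it is a probability measure.

We call $Z$ \emph{resonant} if $m^\varphi_\tau\neq0$ on some leaf for some $\varphi$ and some $\tau\ne0$. Otherwise all the almost periodic functions in Proposition \ref{p:ap} are constant, and
\begin{equation}\label{eq:conv}
I_\varphi(F,r)\to\mu_Z(\varphi)\,m(F)\quad\text{uniformly in $x\in Z$ and $F\in\T_R(x)$.}
\end{equation}
With \eqref{eq:ball}, this proves Theorem \ref{D}(1). The function $V$ is continuous by Lemma \ref{l:equi} and positive by Proposition \ref{p:growth}.

\subsection{The resonant case}
Suppose that $m^\varphi_\tau\ne0$ with $\tau\ne0$. If $(b,\lambda)$ and $(b',\lambda')$ both satisfy \eqref{eq:form} on $\tL_x$, then $\langle b,u\rangle-\langle b',u\rangle$ lies in a countable set for almost every $u$. Since the centres have no atoms, Lemma \ref{l:plane}(2) forces $b$ and $b'$ to have the same centre. So each $\tL_x$ has a distinguished point $\eta$ at infinity.

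By closedness, the hyperbolic unit vector at $x$ pointing to $\eta$ depends continuously on $x\in Z$. This is a nowhere zero section of $T\F|_Z$. Since $f$ is invariant under the deck group, that group fixes $\eta$. It is discrete and has no parabolic elements, so it is trivial or cyclic. Thus the leaves of $Z$ are planes and cylinders. By (F3), there is at least one cylinder.

\begin{lemma}
The length $\ell_0$ of any cylinder in $Z$ satisfies $\tau\ell_0\in2\pi\Z$.
\end{lemma}

\begin{proof}
Choose the generator $\gamma$ of the deck group so that $\eta$ is its repelling fixed point. Take an $m$-typical horofunction $u$ and put $u_n=u\circ\gamma^{-n}$. The centres of the $u_n$ tend monotonically to the attracting fixed point $\xi$. For any $p$, the $u_n$-rays from $p$ do not cross, so their initial directions are monotone in $n$ and converge. By \eqref{eq:grad}, the sequence $u_n-u_n(x)$ has only one accumulation point. So it converges to a horofunction $u_*$ centred at $\xi$.

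It follows that $u_*\circ\gamma^{-1}-u_*$ is constant. The constant is $\ell_0$, because $u_*(\gamma^kx)=-d(x,\gamma^kx)+O(1)$ for $k\ge0$. Hence $u_{n+1}(x)-u_n(x)\to\ell_0$. Also $\langle b,u_n\rangle-u_n(x)\to\langle b,u_*\rangle$, since $\xi\ne\eta$. Therefore
\[
\langle b,u_{n+1}\rangle-\langle b,u_n\rangle\to\ell_0 .
\]
By \eqref{eq:form} and the invariance of $f$, the left side belongs to $(2\pi/\tau)\Z$ for every $n$.
\end{proof}

Thus the lengths of the cylinders generate a group $\ell\Z$ with $\ell>0$. The lemma applies to every non-zero frequency that occurs, so all frequencies lie in $(2\pi/\ell)\Z$. The almost periodic functions in Proposition \ref{p:ap} are therefore $\ell$-periodic. By \eqref{eq:ball} and Proposition \ref{p:growth}, the lifted averages are asymptotically $\ell$-periodic.

If the leaves are negatively curved, there is only one ray from each point to $\eta$. By \eqref{eq:grad}, $b$ is the Busemann function of $\eta$ vanishing at $x$. So $\lambda$ is determined by $x$, and it is continuous by closedness. Moving the base point from $x$ to $y$ multiplies $\lambda$ by $e^{i\tau b(y)}$. Hence $\psi=\lambda/|\lambda|$ has the required form. This proves Theorem \ref{D}(2).

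\subsection{Leaves outside the minimal sets}\label{ss:outside}
Suppose that all minimal sets are non-resonant. Let $x\in M$, and let $Y$ be the closure of its leaf. Fix $\varphi$, a non-negative $F\in\T_R(x)$, and $\eps>0$. Apply Lemma \ref{l:dec} with $t$ large.

By \eqref{eq:gap}, the points $z$ with $\dist(z,\Lambda)>\delta$ contribute at most $C\delta^{-\alpha}e^{(h_1-h)t}$. Every other $z$ is close to a minimal set $Z\subset Y$. If $\delta$ is small, independently of $t$, Lemma \ref{l:equi} shows that $I_\varphi(F_z,\cdot)$ is within $\eps$ of a function $I_\varphi(F_z^\Phi,\cdot)$ based in $Z$. If $h(Z)<h$, the latter tends to $0$. If $h(Z)=h$, it tends to $\mu_Z(\varphi)m(F_z^\Phi)$ by \eqref{eq:conv}.

Choose first $\delta$ and then $t$. We obtain numbers $a_Z\ge0$ with
\[
\limsup_{r\to\infty}\Big|I_\varphi(F,r)-\sum_Za_Z\,\mu_Z(\varphi)\Big|\le C\eps ,
\]
and we can arrange the same estimate, with the same $a_Z$, for the function $1$ in place of $\varphi$. Since $\eps$ is arbitrary, $I_\varphi(F,r)$ converges.

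The leaf of $x$ enters the neighbourhoods in Proposition \ref{p:growth}, so $|B(x,r)|\ge c_xe^{hr}$ for $r\ge1$. By \eqref{eq:ball}, the lifted averages of $\varphi$ converge to a number between the smallest and the largest of the $\mu_Z(\varphi)$. As this holds for all $\varphi$, the limit measure is a convex combination of the $\mu_Z$.

\subsection{Leaves of finite type}
Suppose that the leaf $L$ through $x$ has finitely generated deck group $\Gamma$, and let $Y$ be its closure. There are no parabolic elements, so the orbit $\Gamma x$ is quasi-convex. Let $\rho$ be a Lipschitz function on $\R$ with compact support. For $u=d_y-r$ put $u_{\min}=\min_\gamma u(\gamma x)$, which equals $d_L(x,y)-r$, and
\[
F(u)=\rho(u_{\min})\,\frac{\Theta(u(x)-u_{\min})}{\sum_{\gamma\in\Gamma}\Theta(u(\gamma x)-u_{\min})}.
\]
The fractions add up to $1$ over the $\Gamma$-orbit of $y$. Hence
\[
e^{-hr}\int_L\rho(d_L(x,y)-r)\,\varphi(y)\,dy=I_\varphi(F,r).
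\]

We check that $F$ may be taken to be a test function. Suppose that $u(\gamma x)\le u(x)+3$ and $d(x,\gamma x)>R$, with $R$ large. Then $(\gamma x|y)_x\ge(R-3)/2$, so $[x,y]$ follows $[x,\gamma x]$ for a long time. Quasi-convexity provides an orbit point in $B(x,R)$ at which $u\le u(x)-3$. Consequently the value of $F$ is unchanged if we use only the orbit points in $B(x,R)$. The modified formula defines a test function.

The estimate \eqref{eq:ball} now holds for $B^\F_r(x)$ as well. All our conclusions therefore carry over to \eqref{eq:la}, once we know that $|B_r^\F(x)|\ge c_xe^{hr}$ for large $r$.

By Proposition \ref{p:growth} and \eqref{eq:two}, there is $k$ such that $|\Omega_k(z,x,r)|\ge ce^{hr}$ for all large $r$ and all $z\in\tL_x$ close enough, in $M$, to a minimal set of growth rate $h$. Such $z$ can be chosen arbitrarily far from $\Gamma x$. Indeed, $L$ is not compact, and it either lies in that minimal set or is disjoint from it and accumulates on it. After a deck transformation, $x$ is a nearest point of $\Gamma x$ to $z$. Quasi-convexity then gives
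\[
d(\gamma x,y)\ge d(\gamma x,x)+d(x,y)-C\qquad(y\in\Omega_k(z,x,r),\ \gamma\in\Gamma).
\]
If both $y$ and $\gamma^{-1}y$ lie in $\Omega_k(z,x,r)$, this bounds $d(\gamma x,x)$. So the covering map has bounded multiplicity on $\Omega_k(z,x,r)$, and the lower bound follows. The proof of Theorem \ref{D} is complete.

\section{Proof of Theorems \ref{A} and \ref{B} and Corollary \ref{cor}}\label{s:6}

\subsection{Proof of Theorem \ref{A}}
Let $\mathcal U$ be the set of contracting metrics. If no minimal set is resonant, Theorem \ref{D} gives (1).

Suppose that $Z$ is resonant. Its leaves have at most two ends. By Duminy's theorem \cite{CaCo}, an exceptional minimal set of a $\mathcal C^2$ codimension one foliation contains a leaf with a Cantor set of ends. So $Z$ is not exceptional, and it is not a compact leaf. Hence $Z=M$, and Theorem \ref{D}(2) gives (2).

Approximate the conformal factor in (F1) by a smooth function, together with its first two leafwise derivatives. The resulting metric is contracting and has negatively curved leaves. Both properties are $\mathcal C^2$ open.

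Suppose that such a metric is resonant. The map $\psi:M\to S^1$ of Theorem \ref{D} has a continuous nowhere zero leafwise differential. Smoothing it in foliation charts, we get a submersion $M\to S^1$ whose fibres are transverse to $\F$. Each component of a fibre is a closed orientable surface with a non-singular foliation, hence a torus. So $M$ is a torus bundle over the circle.

\subsection{Proof of Corollary \ref{cor}}
A leafwise loop with trivial holonomy can be pushed into the dense simply connected leaf. It is then null-homotopic in $M$, and by (F2) also in its own leaf. So every leaf without holonomy is simply connected. Such leaves form a residual set \cite{EMT}. In the analytic case, non-trivial holonomy germs have isolated fixed points, so only countably many leaves have holonomy.

It remains to identify the limit. In the non-resonant case it is $\mu_M$, by Theorem \ref{D}(1). In general, for $F$ of the form $\rho(u(x))$ the means of $I_\varphi(F,\cdot)$ and $I_1(F,\cdot)$ have ratio $\mu_M(\varphi)$, by Section \ref{ss:fourier}. By \eqref{eq:ball}, lifted averages that converge must therefore converge to $\mu_M(\varphi)$.

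\subsection{Proof of Theorem \ref{B}}
The foliation is minimal, its leaves are planes and cylinders, and there are infinitely many cylinders. By Theorem \ref{C}, every metric is contracting. If the lengths generate a dense subgroup, then $M$ is non-resonant. Both cases now follow from Theorem \ref{D}, a convergent average being asymptotically periodic with any period.

For the genericity statement, fix two cylinders, with lengths $\ell_1,\ell_2$. The ratio $\ell_1/\ell_2$ is continuous in the metric. For all metrics near a given one, the geodesics from $x$ to $\gamma^nx$ that define $\ell_i$ project into a fixed compact subset $K_i$ of the $i$-th cylinder. The sets $K_1,K_2$ are disjoint in $M$. Multiply the metric by $1+s\rho$, where $\rho$ is smooth, equal to $1$ on $K_1$ and to $0$ on $K_2$. For small $s$ this multiplies $\ell_1/\ell_2$ by $\sqrt{1+s}$. So each level set of the ratio is closed and nowhere dense, and the ratio is irrational on a residual set of metrics.

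\begin{thebibliography}{99}

\bibitem{Al} S.~Alvarez, Gibbs measures for foliated bundles with negatively curved leaves, \emph{Ergodic Theory Dynam. Systems} 38 (2018).

\bibitem{AY} S.~Alvarez and J.~Yang, Physical measures for the geodesic flow tangent to a transversally conformal foliation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019).

\bibitem{ABHN} W.~Arendt, C.~Batty, M.~Hieber and F.~Neubrander, \emph{Vector-valued Laplace transforms and Cauchy problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{ANVY} M.~Asaoka, Y.~Nakano, P.~Varandas and T.~Yokoyama, Length averages for codimension one foliations, arXiv:2411.02106.

\bibitem{BG} C.~Bonatti and X.~G\'omez-Mont, Sur le comportement statistique des feuilles de certains feuilletages holomorphes, \emph{Monogr. Enseign. Math.} 38 (2001).

\bibitem{BGM} C.~Bonatti, X.~G\'omez-Mont and M.~Mart\'inez, Foliated hyperbolicity and foliations with hyperbolic leaves, \emph{Ergodic Theory Dynam. Systems} 40 (2020).

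\bibitem{Ca} A.~Candel, Uniformization of surface laminations, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993).

\bibitem{CC} A.~Candel and L.~Conlon, \emph{Foliations I, II}, Amer. Math. Soc., 2000 and 2003.

\bibitem{CaCo} J.~Cantwell and L.~Conlon, Endsets of exceptional leaves; a theorem of G.~Duminy, in \emph{Foliations: geometry and dynamics (Warsaw, 2000)}, World Scientific, 2002.

\bibitem{CT} V.~Climenhaga and D.~Thompson, Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors, \emph{Israel J. Math.} 192 (2012).

\bibitem{Co} M.~Coornaert, Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov, \emph{Pacific J. Math.} 159 (1993).

\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{CP} M.~Coornaert and A.~Papadopoulos, Horofunctions and symbolic dynamics on Gromov hyperbolic groups, \emph{Glasgow Math. J.} 43 (2001).

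\bibitem{DK} B.~Deroin and V.~Kleptsyn, Random conformal dynamical systems, \emph{Geom. Funct. Anal.} 17 (2007); arXiv:math/0506204.

\bibitem{EMT} D.~Epstein, K.~Millett and D.~Tischler, Leaves without holonomy, \emph{J. London Math. Soc.} 16 (1977).

\bibitem{Ga} L.~Garnett, Foliations, the ergodic theorem and Brownian motion, \emph{J. Funct. Anal.} 51 (1983).

\bibitem{Ha} B.~Hasselblatt, Regularity of the Anosov splitting and of horospheric foliations, \emph{Ergodic Theory Dynam. Systems} 14 (1994).

\bibitem{Mar} G.~Margulis, Applications of ergodic theory to the investigation of manifolds of negative curvature, \emph{Funct. Anal. Appl.} 3 (1969).

\bibitem{Mat} S.~Matsumoto, Weak form of equidistribution theorem for harmonic measures of foliations by hyperbolic surfaces, arXiv:1412.0409.

\bibitem{Mo} M.~Morse, A fundamental class of geodesics on any closed surface of genus greater than one, \emph{Trans. Amer. Math. Soc.} 26 (1924).

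\bibitem{NY} Y.~Nakano and T.~Yokoyama, Existence and non-existence of length averages for foliations, \emph{Comm. Math. Phys.} 372 (2019).

\bibitem{Pa} S.~J.~Patterson, The limit set of a Fuchsian group, \emph{Acta Math.} 136 (1976).

\bibitem{Pl} J.~Plante, Foliations with measure preserving holonomy, \emph{Ann. of Math.} 102 (1975).

\bibitem{So} V.~Solodov, Components of topological foliations, \emph{Mat. Sb.} 119 (1982).

\end{thebibliography}

\end{document}
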